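\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{\mathbf{Aut}}

\title{The Tits construction and the index $E_{8,1}^{133}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Petrov and Rigby that the Tits construction misses the index $E_{8,1}^{133}$ over every $2$-special field. The proof rests on two short computations with octonions and on the Bruhat decomposition, and it works over any field of characteristic not $2$ or $3$ that has no cubic extensions.
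\end{abstract}

\maketitle

\section{Introduction}

A construction of Jacques Tits \cite{TitsConstruction} attaches a Lie algebra $L$ of type $E_8$ to an octonion algebra $C$ and an Albert algebra $J$ over a field of characteristic different from $2$ and $3$. One would like to know which isotropic forms it reaches. For the analogous construction of $E_6$ from a quadratic extension and an Albert algebra, Skip Garibaldi and Holger Petersson \cite{GP} excluded the index ${}^2E_{6,1}^{35}$. Victor Petrov and Simon Rigby \cite[Theorem~4.4]{PR} then excluded the index $E_{8,1}^{133}$, where the anisotropic kernel has type $E_7$, over every field that is \emph{$2$-special}, meaning that it has no proper extension of odd degree.

We know of two earlier proofs of their theorem. The original one uses the Allison--Faulkner construction and the symmetric space $E_8/D_8$ to write the Rost invariant of $L$ as a sum of two symbols with a common slot. Nikita Geldhauser, Alexander Henke and Maksim Zhykhovich \cite[\S4]{GHZ} recently obtained the common slot by comparing upper motives and $J$-invariants instead. Both proofs conclude with an isotropy criterion for groups of type $E_7$, which comes from the work of Garibaldi, Petrov and Semenov on Chow motives \cite[Theorem~10.18]{GPS}.

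The proof below needs neither that criterion nor any cohomological or motivic invariant. If $L$ has index $E_{8,1}^{133}$, it has a grading $L_{-2}\oplus\dots\oplus L_2$ whose two ends are lines. Let $x$ span $L_2$. By solving one cubic equation, we find an automorphism $\sigma$ of $C$ of order two that changes the sign of the $\Der(C)$-component of $x$. Then $\sigma(x)-x$ is proportional to $[h,[h,x]]$ for every nonzero $h$ in a three-dimensional space of derivations. One such $h$ has no component in $L_{-2}$, so neither has $\sigma(x)$. In a group of rank one this forces $\sigma(x)=\pm x$, which is false for a general choice of the grading.

The idea of comparing a general rational parabolic subgroup (here, the stabiliser of $L_2$) with its image under an involution is taken from \cite{PR}. There the involution is fixed first and the two subgroups are opposite; here it is chosen afterwards, so that they are not. Lemma~\ref{lem:reverse} is an infinitesimal counterpart of results of Mar\'ia Wonenburger \cite{Wonenburger} and of Anupam Singh and Maneesh Thakur \cite{ST} on writing an automorphism of $C$ as a product of two involutions. We prove it directly.

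\section{Preliminaries}

Throughout, $K$ is a field in which $6\ne0$.

\subsection{Octonion algebras}\label{sec:octonions}

Let $C$ be an octonion algebra over $K$ with norm $n$. Orthogonality refers to the polar form $n(-,-)$, and $H^\circ=H\cap1^\perp$ for a subalgebra $H$ of $C$. Either $C$ is a division algebra and $n$ is anisotropic, or $C$ is split and $\Aut(C)$ is the split group of type $G_2$.

We use Cayley--Dickson doubling in the following form \cite[\S1.5]{SV}. If $H$ is a proper composition subalgebra of $C$, and $j\in H^\perp$ has $n(j)\neq0$, then $Hj\perp H$, and $H\oplus Hj$ is a composition subalgebra of twice the dimension, with product
\begin{equation}\label{eq:doubling}
(a+bj)(c+dj)=\big(ac-n(j)\,\bar d b\big)+(da+b\bar c)j,\qquad a,b,c,d\in H.
\end{equation}
In particular, a quaternion subalgebra $Q$ determines an automorphism $\sigma_Q$ of $C$, equal to $\id$ on $Q$ and to $-\id$ on $Q^\perp$.

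Every $D\in\Der(C)$ kills $1$, preserves $C^\circ$, and is skew with respect to $n$. Indeed, for $0\ne c\in C^\circ$ we have $c^2\in K$, so
\[
0=D(c)c+cD(c)=n(Dc,1)\,c-n(Dc,c)\,1,
\]
and both coefficients vanish. The characteristic polynomial of the skew operator $D$ on the $7$-dimensional space $C^\circ$ is odd. We write it as $t\,f_D(t^2)$, where $f_D$ is a monic cubic polynomial over $K$.

\subsection{The Tits construction \cite{TitsConstruction}}\label{sec:tits}

Let $J$ be an Albert algebra over $K$ and $J^\circ$ its subspace of trace zero. The Lie algebra of type $E_8$ associated with $C$ and $J$ is
\[
L=\Der(J)\oplus(J^\circ\otimes C^\circ)\oplus\Der(C).
\]
We write its elements as $B+u+D$, with the summands in this order. An element $h\in\Der(C)$ acts by
\begin{equation}\label{eq:der}
[h,\,B+u+D]=(\id\otimes h)u+(hD-Dh).
\end{equation}
We do not need the other brackets. The construction is functorial, so $\Aut(C)$ is a subgroup of $G=\Aut(L)$, acting by
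\begin{equation}\label{eq:aut}
\sigma(B+u+D)=B+(\id\otimes\sigma)u+\sigma D\sigma^{-1}.
\end{equation}
Here $G$ is the connected group of type $E_8$ corresponding to $L$, and $L=\Lie(G)$ is an absolutely irreducible $G$-module.

\section{Involutions and derivations of octonion algebras}

In this section $C$ is a division algebra.

\begin{lemma}\label{lem:reverse}
Let $D\in\Der(C)$, and suppose that $f_D$ has a root in $K$. Then $C$ has a quaternion subalgebra $Q$ such that $\sigma_QD\sigma_Q^{-1}=-D$.
\end{lemma}

\begin{proof}
If $f_D(\mu)=0$, then the characteristic polynomial of $D$ on $C^\circ$ has the quadratic factor $t^2-\mu$, so there is a $D$-stable plane $V\subset C^\circ$. Let $H$ be the quaternion subalgebra generated by $V$, and take $0\ne\ell\in H^\perp$. The linear form $v\mapsto n(D\ell,v\ell)$ on $V$ vanishes at some $i\ne0$. Complete $i$ to an orthogonal basis $i,j$ of $V$, and let $Q$ be the quaternion subalgebra with basis $1,i,\ell,i\ell$.

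We have $j\in Q^\perp$, because $j$ is orthogonal to $1$, $i$ and $H\ell$. Hence $C=Q\oplus Qj$ is generated by $i,\ell,j$. Since $D$ is skew and preserves $V$, we have $Di\in Kj$ and $Dj\in Ki$. The element $D\ell$ is orthogonal to $1$ and $\ell$ by \S\ref{sec:octonions}, to $i\ell$ by the choice of $i$, and to $i$ because $n(D\ell,i)=-n(\ell,Di)=0$.

Thus $D$ sends $i,\ell\in Q$ into $Q^\perp$, and it sends $j\in Q^\perp$ into $Q$. The derivations $\sigma_QD\sigma_Q^{-1}$ and $-D$ therefore agree on generators of $C$, so they are equal.
\end{proof}

Given a quaternion subalgebra $Q$, write $C=Q\oplus Qj$ with $0\ne j\in Q^\perp$. For $q\in Q^\circ$ define
\[
h_q(a+bj)=(qb)j,\qquad a,b\in Q.
\]
This map depends linearly on $q$. It is a derivation of $C$: for $y=a+bj$ and $z=c+dj$, formula \eqref{eq:doubling} and the relation $q+\bar q=0$ give
\[
h_q(y)z+yh_q(z)=-n(j)\,\bar d(q+\bar q)b+(qb\bar c+qda)j=h_q(yz).
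\]

\begin{lemma}\label{lem:identity}
Let $\sigma=\sigma_Q$, and let $x=B+u+D\in L$ be such that $\sigma D\sigma^{-1}=-D$. Then
\[
2[h_q,[h_q,x]]=n(q)\big(\sigma(x)-x\big)\qquad\text{for all }q\in Q^\circ.
\]
\end{lemma}

\begin{proof}
Put $h=h_q$. As $q^2=-n(q)$, we have $2h^2=n(q)(\sigma-\id)$ as operators on $C$. By \eqref{eq:der} and \eqref{eq:aut}, this gives the formula for the summand $u$, while for $B$ both sides are zero. Finally, $D$ maps $Q^\perp$ into $Q$, whereas $h(C)\subset Q^\perp$ and $h(Q)=0$. Hence $hDh=0$, and
\[
2[h,[h,D]]=2h^2D+2Dh^2=n(q)(\sigma D+D\sigma-2D)=-2n(q)D=n(q)(\sigma D\sigma^{-1}-D).\qedhere
\]
\end{proof}

\section{Isotropy of the Tits construction}

\subsection{Groups of index $E_{8,1}^{133}$}\label{sec:grading}

We recall two standard facts about a connected reductive group $G$ over $K$.
\begin{enumerate}
\item[(a)] If $K$ is infinite, then $G(K)$ is Zariski dense in $G$ \cite[Corollary~18.3]{Borel}.
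\item[(b)] If $S$ is a maximal $K$-split torus, $N$ its normaliser, and $P\supset S$ a minimal parabolic $K$-subgroup, then $G(K)=P(K)N(K)P(K)$ \cite[Theorem~21.15]{Borel}.
\end{enumerate}

Suppose that $G$ has index $E_{8,1}^{133}$ \cite{TitsClassification}. This means that the only circled vertex is $\alpha_8$, in Bourbaki's numbering. So $S\simeq\mathbb G_m$, and its weight spaces form a grading of $L=\Lie(G)$ over $K$, in which the degree of a root $\beta$ is its coefficient at $\alpha_8$. This coefficient equals $\langle\beta,\tilde\alpha^\vee\rangle$, where $\tilde\alpha$ is the highest root. Consequently
\[
L=L_{-2}\oplus L_{-1}\oplus L_0\oplus L_1\oplus L_2,\qquad\dim L_{-2}=\dim L_2=1.
\]
Put $L_{\ge m}=\bigoplus_{r\ge m}L_r$. We take for $P$ the minimal parabolic subgroup defined by the nonnegative weights of $S$; it preserves each $L_{\ge m}$. The next lemma expresses the familiar fact that in rank one any two distinct minimal parabolic $K$-subgroups are opposite.

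\begin{lemma}\label{lem:rankone}
Let $G$ have index $E_{8,1}^{133}$. If $g\in G(K)$ and $gL_2\subset L_{\ge-1}$, then $gL_2=L_2$.
\end{lemma}

\begin{proof}
By (b), $g=pwp'$ with $p,p'\in P(K)$ and $w\in N(K)$. Since $w$ centralises or inverts $S$, the line $wL_2$ is $L_2$ or $L_{-2}$. But $wL_2=p^{-1}gL_2\subset L_{\ge-1}$. So $wL_2=L_2$, and $gL_2=pL_2=L_2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a Lie algebra of type $E_8$ given by the Tits construction over a field $K$ of characteristic different from $2$ and $3$, and let $G=\Aut(L)$. There is a field extension $F/K$ of degree $1$ or $3$ such that $G_F$ does not have Tits index $E_{8,1}^{133}$. In particular, if $K$ is $2$-special, then $G$ does not have this index.
\end{theorem}

\begin{proof}
We may suppose that $G$ has index $E_{8,1}^{133}$, as otherwise $F=K$ will do. Then $G$ is not split, so $K$ is infinite. Choose $S$ as in \S\ref{sec:grading}, and let $x$ span $L_2$.

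Over an algebraic closure, the orbit of $x$ spans $L$, by irreducibility. Hence the conditions that $gx$ have a nonzero component in $\Der(J)$, respectively in $\Der(C)$, define two nonempty open subsets of the irreducible variety $G$. By (a), they have a common $K$-point $g$. Replacing $S$ by $gSg^{-1}$ and $x$ by $gx$, we arrange that
\[
x=B+u+D\qquad\text{with }B\ne0\text{ and }D\ne0.
\]

The cubic $f_D$ has a root in an extension $F/K$ of degree $1$ or $3$. Suppose, for a contradiction, that $G_F$ still has index $E_{8,1}^{133}$. Then $S_F$ is still a maximal split torus, so we may replace $K$ by $F$. Now $C$ is a division algebra, since otherwise $\Aut(C)\subset G$ would contain a split torus of rank $2$. Lemma~\ref{lem:reverse} provides $\sigma=\sigma_Q\in G(K)$ with $\sigma D\sigma^{-1}=-D$.

Because $\dim Q^\circ=3$ and $L_{\ge-1}$ is a hyperplane in $L$, there is a nonzero $q\in Q^\circ$ with $h_q\in L_{\ge-1}$. We have $n(q)\ne0$ and $x\in L_2$, so Lemma~\ref{lem:identity} gives
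\[
\sigma(x)=x+\frac{2}{n(q)}\,[h_q,[h_q,x]]\in L_{\ge0}.
\]
By Lemma~\ref{lem:rankone}, $\sigma(x)=\lambda x$ for some $\lambda\in K$. On the other hand, $\sigma(x)=B+(\id\otimes\sigma)u-D$ by \eqref{eq:aut}. Since $B\ne0$ we get $\lambda=1$, and since $D\ne0$ we get $\lambda=-1$. This is the required contradiction.
\end{proof}

The last assertion of Theorem~\ref{thm:main} is \cite[Theorem~4.4]{PR}. The extension $F$ serves only to supply a root of $f_D$; the argument does not decide whether one can take $F=K$ over every field.

\end{document}
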